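\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\BS}{BS}
\newcommand{\eps}{\varepsilon}

\title[Long bilipschitz cycles are parabolic]{Long bilipschitz cycles in
  relatively hyperbolic groups are parabolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{relatively hyperbolic group, strongly shortcut group,
  isoperimetric inequality}
\subjclass[2020]{20F65, 20F67}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Hoda and Krishna that
the strong shortcut property passes from the parabolic subgroups of a
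relatively hyperbolic group to the whole group. The proof works directly
from the linear relative isoperimetric inequality and gives more: for each
$K\ge 1$, the group acts properly and cocompactly on a graph whose long
$K$-bilipschitz cycles all lie in parabolic subgraphs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The strong shortcut property is a weak form of nonpositive curvature, which
Hoda defined first for graphs and groups \cite{Hod22} and then for rough
geodesic spaces \cite{Hod24}. Hyperbolic, Coxeter, systolic and quadric
groups have it \cite{Hod22}, as do $\CAT(0)$ groups \cite{Hod24} and
hierarchically hyperbolic groups \cite{HHP23}. It is still restrictive
enough to force a finite presentation and a polynomial Dehn function
\cite{Hod22}.

In what follows, graphs are connected unless we say otherwise, and their
edges have length one.

\begin{defn}[Strongly shortcut]
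A combinatorial cycle $c\colon C\to\Gamma$ in a graph $\Gamma$ is
\emph{$K$-bilipschitz} if $d_C(s,t)\le K\,d_\Gamma(c(s),c(t))$ for all
$s,t\in C$. Such a cycle is embedded, and we identify it with its image.
We call $\Gamma$ \emph{strongly shortcut} if its $K$-bilipschitz cycles have
bounded length for some $K>1$, and \emph{shortcut} if this holds for $K=1$.
A group is \emph{(strongly) shortcut} if it has a proper cocompact action
on a (strongly) shortcut graph.
\end{defn}

The purpose of this note is to simplify the proof of the following theorem.

\begin{thrm}[Hoda and Krishna \cite{HK23}]\label{thm:main}
If a finitely generated group $G$ is hyperbolic relative to strongly
shortcut subgroups $H_1,\dots,H_k$, then $G$ is strongly shortcut.
\end{thrm}

The property is sensitive to the choice of graph, even among Cayley graphs
of one group \cite{HR24}, so a proof has to construct a suitable graph for
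$G$. Hoda and Krishna start from strongly shortcut Cayley graphs of the
$H_i$, which exist by \cite{Hod24}. They make the parabolics convex using
truncated horoballs and the stability of quasigeodesics, and return to a
Cayley graph of $G$ by the fine Milnor--\v{S}varc lemma \cite{Hod24}. They
conclude by combining the tree-graded structure of asymptotic cones, due to
Osin and Sapir \cite[Appendix]{DS05}, with a characterization of the strong
shortcut property by asymptotic cones \cite{Hod24}.

We use none of these results. Our only input is Osin's definition of
relative hyperbolicity. We take copies of the graphs on which the $H_i$ act
and join them by long paths, called bridges. A detour from one copy is then
much longer than the direct route inside it. Hence a bilipschitz cycle of
length $\ell$ that is not contained in a single copy has only a small
fraction of its edges in each. The relative isoperimetric inequality now
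fills the cycle with area at most a small multiple of $\ell^2$, plus a
linear term. But a bilipschitz cycle needs area comparable to $\ell^2$, so
$\ell$ is bounded. This argument proves a more precise statement.

\begin{thrm}\label{thm:cycles}
Let $G$ be hyperbolic relative to $H_1,\dots,H_k$, and let each $H_i$ act
properly and cocompactly on a graph $\Lambda_i$. For every $K\ge1$ there are
a number $\theta$ and a graph $\Gamma$ with a proper cocompact $G$-action,
containing an $H_i$-equivariant copy of each $\Lambda_i$, such that
\begin{enumerate}
\item each $\Lambda_i$ is convex in $\Gamma$, and
\item every $K$-bilipschitz cycle of length greater than $\theta$ lies in a
  $G$-translate of some $\Lambda_i$.
\end{enumerate}
\end{thrm}

Part (1), which we do not need for Theorem~\ref{thm:main}, is a version of
the convexity theorem of \cite{HK23}. Part (2) involves no loss in $K$, so
it also applies when $K=1$, a case not treated in \cite{HK23}.

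\begin{cor}\label{cor:shortcut}
A group that is hyperbolic relative to finitely many shortcut subgroups is
shortcut.
\end{cor}

The ingredients have precedents. Our graph is a form of the induced action
of Abbott, Hume and Osin \cite{AHO20}. Making travel inside the parabolics
comparatively cheap is also the role of the horoballs in \cite{HK23} and of
the enlarged generating sets of Antol\'in and Ciobanu \cite{AC16}.
Lemma~\ref{lem:fill} is a homological relative isoperimetric inequality, of
the kind found in \cite{GM08,MP16}, and Lemma~\ref{lem:detour} is a form of
Osin's estimate for isolated components \cite[Lemma~2.27]{Osi06}.
Lemma~\ref{lem:area} is a discrete version of Besicovitch's inequality for
quadrilaterals \cite{Bes52}. Such estimates are familiar from proofs of
Gromov's theorem that a subquadratic isoperimetric inequality implies a
linear one; see \cite{Bow95}. All three lemmas are proved here in full.

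\subsection*{Structure of the paper}
Section~\ref{sec:relhyp} states Osin's definition and fixes notation.
Section~\ref{sec:bridges} constructs the graph and shows that detours from
its parabolics are long. Section~\ref{sec:area} contains the area estimate
and the proofs of the results above.

\section{Relative hyperbolicity \`a la Osin}\label{sec:relhyp}

Let $H_1,\dots,H_k$ be subgroups of $G$ and let $X\subseteq G$ be finite.
Put $F=F(X)*H_1*\dots*H_k$, where $F(X)$ is the free group on $X$. A
\emph{word} is a word in the alphabet
$X^{\pm1}\sqcup H_1\sqcup\dots\sqcup H_k$. A word $w$ represents an element
of $F$, whose image under the natural map $F\to G$ we denote by $\bar w$.

\begin{defn}[Osin \cite{Osi06}]\label{def:relhyp}
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_k$ if there are
a finite set $X$ for which $F\to G$ is onto, a finite set $R=R^{-1}$ of
words that are trivial in $G$, and a constant $M$, with the following
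property. Every word $w$ of length at most $n$ with $\bar w=1$ can be
written in $F$ as
\begin{equation}\label{eq:dehn}
  w=\prod_{j=1}^m u_jr_ju_j^{-1},
  \qquad u_j\in F,\quad r_j\in R,\quad m\le Mn.
\end{equation}
\end{defn}

\begin{rmk}
For finitely generated $G$ and $H_i$ the standard definitions agree.
Definition~\ref{def:relhyp} is equivalent to Bowditch's definition and to
Farb's with bounded coset penetration \cite[Theorem~1.5]{Osi06}. These are
equivalent to hyperbolicity of the Groves--Manning cusped space
\cite[Theorem~3.25]{GM08}, which is the formulation used in \cite{HK23}.
See also \cite{Hru10}.
\end{rmk}

A \emph{chain} in a graph is a finite integer combination of oriented
edges, where reversing an edge changes its sign. A chain $z$ is
\emph{closed} if its boundary $\partial z$ is zero. We write $\|z\|$ for the
sum of the absolute values of its coefficients, and $z|_P$ for the part of
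$z$ supported on the edges of a subgraph $P$. A path $p$ of length $|p|$
defines a chain, also written $p$, with $\|p\|\le|p|$.

\section{Bridges and convexity of parabolics}\label{sec:bridges}

From now on $G$, $H_i$, $X$, $R$ and $M$ are as in
Definition~\ref{def:relhyp}, and $H_i$ acts properly and cocompactly on a
graph $\Lambda_i$ with a base vertex $o_i$. Consider the possibly
disconnected graph
\[
  G\times_{H_i}\Lambda_i=(G\times\Lambda_i)\big/
  \bigl((gh,v)\sim(g,hv)\text{ for }h\in H_i\bigr),
\]
whose points we write as $[g,v]$. It consists of one copy of $\Lambda_i$ for
each coset $gH_i$.

\begin{defn}
Let $L\ge3$ be an integer. The graph $\Gamma_L$ is obtained from the
disjoint union of the vertex set $G$ and the graphs
$G\times_{H_i}\Lambda_i$ by attaching, for each $g\in G$, the following new
paths of length $L$, called \emph{bridges}:
\begin{enumerate}
\item a path $B(g,x)$ from $g$ to $gx$, for each $x\in X$;
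\item a path $B(g,i)$ from $g$ to $[g,o_i]$, for each $i$.
\end{enumerate}
The \emph{parabolics} of $\Gamma_L$ are the components of the graphs
$G\times_{H_i}\Lambda_i$. They are pairwise disjoint. We write $d_P$ for the
intrinsic metric of a parabolic $P$.
\end{defn}

\begin{rmk}\label{rmk:action}
The graph $\Gamma_L$ is connected because $X$ and the $H_i$ generate $G$.
Left multiplication gives an action of $G$ with finite vertex stabilizers
and finitely many orbits of vertices and edges. Hence $\Gamma_L$ is locally
finite and the action is proper and cocompact.
\end{rmk}

Call a path \emph{admissible} if it is a concatenation of whole bridges and
edges of parabolics. Interior vertices of bridges have degree two, so every
embedded cycle is admissible (for a suitable starting point), as is every
embedded path between vertices of parabolics. An admissible path $p$ crosses
at most $|p|/L$ bridges. We always count crossings with multiplicity.

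\begin{lem}\label{lem:fill}
There is a constant $D\ge1$, independent of $L$, with the following
property. If an admissible closed path $c$ crosses $n$ bridges then, as a
chain,
\begin{equation}\label{eq:fill}
  c=\rho_1+\dots+\rho_m+\sum_P z_P,\qquad m\le Dn.
\end{equation}
Here each $\rho_j$ is a closed path made of at most $D$ bridges and at most
$D$ edges of parabolics, and each $z_P$ is a closed chain in the parabolic
$P$, with only finitely many $z_P$ nonzero.
\end{lem}

\begin{proof}
Assign to each letter $a$ a path $p(a)$ from $1$ to $\bar a$. For $x\in X$,
let $p(x)$ be $B(1,x)$ and let $p(x^{-1})$ be the reverse of $B(x^{-1},x)$.
For $h\in H_i$, let $p(h)$ follow $B(1,i)$, then a geodesic of the parabolic
from $[1,o_i]$ to $[h,o_i]=[1,ho_i]$, and then the reverse of $B(h,i)$.
Concatenating translates of these paths assigns to each word $w$ a path
$p(w)$ from $1$ to $\bar w$. Choose $D\ge\max\{1,M\}$ so that, for every
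$r\in R$, the closed path $p(r)$ has at most $D$ bridges and at most $D$
edges of parabolics. This choice does not involve $L$.

Let $\beta(w)$ be the part of the chain $p(w)$ supported on bridges. Then
\[
  \beta(uv)=\beta(u)+\bar u\,\beta(v),
  \qquad
  \beta(h)=B(1,i)-B(h,i)\quad(h\in H_i).
\]
So $\beta$ is unchanged when we cancel $xx^{-1}$ or $x^{-1}x$, multiply
adjacent letters from the same $H_i$, or delete the identity of an $H_i$.
Thus $\beta(w)$ depends only on the element of $F$ that $w$ represents.
Moreover, $\beta$ is additive on the kernel of $F\to G$, and for $r$ in this
kernel $\beta(uru^{-1})=\bar u\,\beta(r)+\beta(uu^{-1})=\bar u\,\beta(r)$.

If $n=0$ then $c$ lies in a parabolic and there is nothing to prove.
Otherwise $c$ visits $G$, and after a cyclic shift and a translation it
starts at $1$. Between consecutive visits to $G$, either $c$ crosses one
bridge $B(g,x)$, in one direction or the other, or it enters a parabolic by
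some $B(g,i)$ and leaves by $B(gh,i)$ with $h\in H_i$. Recording $x^{\pm1}$
or $h$ accordingly gives a word $w$ of length at most $n$ with $\bar w=1$,
and the part of $c$ supported on bridges is $\beta(w)$.

Write $w$ as in \eqref{eq:dehn} and put $\rho_j=\bar u_j\,p(r_j)$. Since
$\beta(w)=\sum_j\bar u_j\,\beta(r_j)$, the closed chain $c-\sum_j\rho_j$ is
supported on the parabolics. These are disjoint, so its restriction $z_P$ to
each of them is closed.
\end{proof}

Fix this $D$ and put $\eps=D^2/L$. Writing $\sigma=\rho_1+\dots+\rho_m$ in
\eqref{eq:fill}, we have
\begin{equation}\label{eq:sigma}
  z_P=c|_P-\sigma|_P
  \qquad\text{and}\qquad
  \sum_P\bigl\|\sigma|_P\bigr\|\le Dm\le D^2n .
\end{equation}

\begin{lem}\label{lem:detour}
Let $q$ be an admissible path that joins vertices $v$ and $v'$ of a
parabolic $P$ and contains no edge of $P$. Then $d_P(v,v')\le\eps|q|$.
\end{lem}

\begin{proof}
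Close up $q$ with a path $p$ in $P$ from $v'$ to $v$, and apply
Lemma~\ref{lem:fill} to the resulting closed path, which crosses at most
$|q|/L$ bridges. By \eqref{eq:sigma}, the chain $\sigma|_P=p-z_P$ has norm at
most $\eps|q|$. Its boundary is $\partial p=v-v'$. Evaluating the
$1$-Lipschitz function $d_P(\,\cdot\,,v')$ on this boundary gives
$d_P(v,v')\le\|\sigma|_P\|\le\eps|q|$.
\end{proof}

\begin{cor}\label{cor:convex}
If $L>D^2$ then every parabolic $P$ is convex in $\Gamma_L$.
\end{cor}

\begin{proof}
A geodesic that joins two points of $P$ and leaves $P$ has a nontrivial
subpath $q$ as in Lemma~\ref{lem:detour}. Then $|q|\le\eps|q|$, which is
impossible as $\eps<1$.
\end{proof}

\section{Area and the proof of the main result}\label{sec:area}

The next lemma holds in any graph. Its proof maps the graph to a square in
the plane and measures signed area there.

\begin{lem}\label{lem:area}
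Let $c$ be a $K$-bilipschitz cycle of length $\ell\ge4$. If $c=\sum_j z_j$
is a finite sum of closed chains, then
\[
  \ell^2\le32K^2\sum_j\|z_j\|^2 .
\]
\end{lem}

\begin{proof}
Cut $c$ at vertices into consecutive arcs
$\alpha_1,\alpha_2,\alpha_3,\alpha_4$, each of length at least
$\lfloor\ell/4\rfloor\ge\ell/8$. Opposite arcs are at distance at least
$\lambda=\ell/(8K)$ in the graph. Define $1$-Lipschitz functions
\[
  \varphi=\min\{\lambda,d(\,\cdot\,,\alpha_1)\},\qquad
  \psi=\min\{\lambda,d(\,\cdot\,,\alpha_2)\}.
\]
For an edge $e$ oriented from $v$ to $v'$ put
\[
  \omega(e)=\tfrac12\bigl(\varphi(v)+\varphi(v')\bigr)
  \bigl(\psi(v')-\psi(v)\bigr).
\]
This changes sign when $e$ is reversed, so $\omega$ extends linearly to
chains. We have $\varphi=0$ on $\alpha_1$, $\psi=0$ on $\alpha_2$ and
$\psi=\lambda$ on $\alpha_4$, so $\omega$ vanishes on these three arcs. Along
$\alpha_3$ we have $\varphi=\lambda$, while $\psi$ goes from $0$ to
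$\lambda$. Hence $\omega(c)=\lambda^2$.

Now let $\gamma$ be any closed path. Adding a constant to $\varphi$ does not
change $\omega(\gamma)$, so in computing it we may assume that $\varphi$
vanishes at a vertex of $\gamma$. Then $|\varphi|\le|\gamma|/2$ along
$\gamma$, and so $|\omega(\gamma)|\le|\gamma|^2/2$. A closed chain $z$ is a
sum of closed paths of total length $\|z\|$: when its edges are oriented to
have positive coefficients and counted with multiplicity, every vertex has
equal indegree and outdegree. Therefore $|\omega(z)|\le\|z\|^2/2$. We
conclude that $\lambda^2=\sum_j\omega(z_j)\le\frac12\sum_j\|z_j\|^2$.
\end{proof}

\begin{prop}\label{prop:cycles}
Let $K\ge1$ and $L\ge256K^3D^2$. Every $K$-bilipschitz cycle in $\Gamma_L$
that is not contained in a parabolic has length at most $256K^2D^3L$.
\end{prop}

\begin{proof}
Let $c$ be such a cycle. We may assume that its length $\ell$ is at least
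$4$. Note that $\eps\le1/(256K^3)$.

We first show that each parabolic $P$ contains at most $K\eps\ell$ edges of
$c$. Suppose that it contains at least one. As $c$ is not contained in $P$,
there is a maximal nontrivial arc $q$ of $c$ with no edge in $P$. Its
endpoints $v,v'$ lie in $P$. By the bilipschitz condition and
Lemma~\ref{lem:detour},
\[
  \min\{|q|,\ \ell-|q|\}\le K\,d_{\Gamma_L}(v,v')\le K\,d_P(v,v')
  \le K\eps|q|.
\]
Since $K\eps<1$, the minimum is $\ell-|q|$. So at most $K\eps\ell$ edges of
$c$ lie outside $q$, and these include all of its edges in $P$.

Now decompose $c$ as in \eqref{eq:fill}, where $n\le\ell/L$. By
\eqref{eq:sigma} and the previous paragraph,
\[
  \max_P\|z_P\|\le K\eps\ell+\eps\ell\le2K\eps\ell,
  \qquad
  \sum_P\|z_P\|\le\ell+\eps\ell\le2\ell .
\]
Hence $\sum_P\|z_P\|^2\le4K\eps\ell^2$. There are at most $D\ell/L$ paths
$\rho_j$, each of length at most $2DL$, so
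$\sum_j\|\rho_j\|^2\le4D^3L\ell$. Lemma~\ref{lem:area} gives
\[
  \ell^2\le128K^3\eps\,\ell^2+128K^2D^3L\,\ell
  \le\tfrac12\ell^2+128K^2D^3L\,\ell ,
\]
and so $\ell\le256K^2D^3L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Choose an integer $L\ge256K^3D^2$, and take $\Gamma=\Gamma_L$ and
$\theta=256K^2D^3L$. Embed $\Lambda_i$ by $v\mapsto[1,v]$, so that the
parabolics are the $G$-translates of the $\Lambda_i$. Now apply
Remark~\ref{rmk:action}, Corollary~\ref{cor:convex} and
Proposition~\ref{prop:cycles}.
\end{proof}

It remains to deduce the theorem of Hoda and Krishna.

\begin{mainagain}
If a finitely generated group $G$ is hyperbolic relative to strongly
shortcut subgroups $H_1,\dots,H_k$, then $G$ is strongly shortcut.
\end{mainagain}

\begin{proof}
Let each $H_i$ act properly and cocompactly on a strongly shortcut graph
$\Lambda_i$. There are finitely many $i$, and decreasing $K$ only shrinks
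the class of $K$-bilipschitz cycles. So there are a single $K>1$ and a single
$\theta_0$ such that the $K$-bilipschitz cycles of every $\Lambda_i$ have
length at most $\theta_0$. Take $\Gamma$ and $\theta$ from
Theorem~\ref{thm:cycles} for this $K$.

A $K$-bilipschitz cycle of $\Gamma$ that is longer than $\theta$ lies in a
copy $P$ of some $\Lambda_i$. It is $K$-bilipschitz in $P$ because
$d_\Gamma\le d_P$, so its length is at most $\theta_0$. Thus all
$K$-bilipschitz cycles of $\Gamma$ have length at most
$\max\{\theta,\theta_0\}$, and $G$ is strongly shortcut.
\end{proof}

The same argument, with shortcut graphs $\Lambda_i$ and $K=1$, proves
Corollary~\ref{cor:shortcut}.

\end{document}
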